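\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\ca}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ct}{ct}

\title[Galois $p$-groups over function fields]{Direct and inverse Galois problems for $p$-groups over function fields in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
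\keywords{Artin-Schreier theory, function field, Galois group, inverse Galois problem, monodromy group, polynomial time algorithm}

\begin{document}

\begin{abstract}
Let $K$ be a global function field of characteristic $p$, and let $F\in K[X]$ be a separable polynomial with Galois group $G$. We compute permutation generators of $G$ in deterministic time polynomial in $p$, the size of the input, and the index of the largest normal $p$-subgroup of $G$. Conversely, from generators of a $p$-subgroup $G\subset S_n$ we construct, in polynomial time, a polynomial of degree $n$ over $\F_p(t)$ with Galois group $G$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a separable polynomial of degree $n$ over a global field $K$. Its Galois group $G$ is described by a short list of permutations of the roots, although its order may be exponential in $n$. It is a long-standing question whether such a list can be found in polynomial time; see the survey of H.W. Lenstra \cite[\S3]{Len}.

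S. Landau showed that $G$ can be computed in time polynomial in its order, by constructing the splitting field \cite{Lan}. Landau and G.L. Miller decide in polynomial time whether $G$ is solvable \cite{LM}, and V. Arvind and P. Kurur do the same for nilpotency \cite{AK}. These tests determine neither $G$ nor its order. The algorithms used in practice rely on resolvents and have no known polynomial bound; they were extended to function fields by N. Sutherland \cite{Sut}. Over local fields too, large wildly ramified groups are the main obstacle for the methods of \cite{GP,Dor}.

There is a similar gap in the inverse problem. E. Witt proved that every finite $p$-group is a Galois group over $\F_p(t)$ \cite{Witt}, and generic polynomials for these groups are known \cite[Ch. 5]{JLY}. However, these constructions work with fields or representations of degree $\#G$, even if we only ask for a polynomial of degree $n$.

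In this paper, we solve both problems in polynomial time for $p$-groups over function fields of characteristic $p$.

For the direct problem we prove more. Let $O_p(G)$ be the largest normal $p$-subgroup of $G$. For any global function field $K$ of characteristic $p$ and any separable $F\in K[X]$, we compute generators of $G$ in deterministic time polynomial in $p$, the size of the input, and the index $(G\colon O_p(G))$ (Theorem \ref{direct}).

For the inverse problem, we start with generators of a $p$-subgroup $G\subset S_n$, and we compute a polynomial $F\in\F_p[t][X]$ of degree $n$ with Galois group $G$, whose splitting field is regular and ramified only at infinity (Theorem \ref{inverse}).

Following E. Inaba \cite{Ina}, we describe a $p$-cover by an equation $Y^{(p)}=AY$ between unitriangular matrices. The difficulty is that the monodromy group is an arbitrary subgroup of the unitriangular group over $\F_p$, and it cannot be read from the entries of $A$. In nilpotency class less than $p$, the theory of V. Abrashkin replaces groups with Lie algebras \cite{Abr}, but a $p$-subgroup of $S_n$ may have class $n/p$.

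Our main tool is a procedure that extends a cover of an affine curve to the ambient affine space, without enlarging its monodromy group and without knowing this group (Theorem \ref{extension}). The extension is made rigid by requiring certain Frobenius elements to be trivial. Splitting conditions of this kind are classical in the theory of $p$-extensions. Here they are attached to points with coordinates in a field of Laurent series. There are infinitely many of them, yet all but polynomially many hold automatically.

For the inverse problem, we apply this procedure to a union of lines carrying cyclic covers. For the direct problem, we choose the conditions so that a cyclic cover appears on a second line, where an element of the group can be read off.

\section{Unipotent covers and their characters}\label{secCovers}

We fix a prime $p$. The letter $k$ stands for a finite field with $p^f$ elements, and $\Tr\colon k\to\F_p$ for the trace. We write $\sg$ for the $p$-th power map, acting entrywise on matrices, and $\wp=\sg-1$.

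\subsection{Matrix Artin-Schreier equations}
Let $U$ be the group of upper unitriangular matrices of size $n\ge2$. The entries in the positions $(r,r+i)$ are said to have \emph{level} $i$. Let $U_j\subset U$ be defined by the vanishing of the entries of levels $1,\dots,j-1$. Then $U_1=U$, $U_n=1$, and $U_j/U_{j+1}$ is a central vector subgroup of $U/U_{j+1}$.

Let $Z=\Spec R$ be a connected noetherian $k$-scheme. For $A\in U(R)$, the equation
$$\sg(Y)=AY,\qquad Y\in U,$$
defines a finite \'etale cover $T_A\to Z$, which is a torsor under right multiplication by $U(\F_p)$. All $U(\F_p)$-torsors arise in this way. The isomorphisms $T_A\to T_B$ are the maps $Y\mapsto CY$, where $C\in U(R)$ and $B=\sg(C)AC^{-1}$; if one exists, we write $A\sim B$. See \cite{Ina} or \cite[Lem. 2.1]{Bell}. The same facts hold for any smooth connected unipotent group over $\F_p$, such as $U/U_{j+1}$.

The torsor determines a homomorphism $\rho_A\colon\pi_1(Z)\to U(\F_p)$, up to conjugation. If $(z,Y)$ is a geometric point of $T_A$ with $z\in Z(k)$, the Frobenius element at $z$ sends $Y$ to $Yg$, where
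\begin{equation}\label{frob}
g=Y^{-1}\Nm(A(z))\,Y,\qquad \Nm(C):=\sg^{f-1}(C)\cdots\sg(C)\,C.
\end{equation}

Suppose that $Z$ has a base point $o\in Z(k)$. We say that $A$ is \emph{pointed} if $A(o)=1$. In this case, we normalize $\rho_A$ by means of the point $(o,1)\in T_A$. Let $T^0_A$ be the connected component of this point.

\begin{definition}
The \emph{monodromy group} $\Mon(A)\subset U(\F_p)$ is the image of $\rho_A$; that is, the stabilizer of $T^0_A$.

A \emph{continuation} of $A$ to $z\in Z(k)$ is a matrix $Y\in U(\overline{k})$ such that $(z,Y)\in T^0_A$.
\end{definition}

Since $T^0_A$ has a rational point, it is geometrically connected. Hence, $\Mon(A)$ does not change if we enlarge $k$.

For a morphism $\lambda\colon Z'\to Z$ preserving the base points, we have
\begin{equation}\label{funct}
\Mon(\lambda^*A)\subset\Mon(A),\qquad T^0_{\lambda^*A}\subset\lambda^*T^0_A,
\end{equation}
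and if the first inclusion is an equality, so is the second.

\subsection{Characters and reduced polynomials}
Artin-Schreier theory gives an isomorphism $h\mapsto\chi_h$ from $R/\wp(R)$ onto $\operatorname{Hom}(\pi_1(Z),\F_p)$. We say that $h\in R$ is a \emph{character of $A$} if $\chi_h$ factors through $\rho_A$.

Every proper subgroup of a finite $p$-group is killed by a non-trivial homomorphism to $\F_p$. This proves the following criterion.

\begin{lemma}\label{frattini}
If $\Mon(\lambda^*A)\ne\Mon(A)$, then $A$ has a character $h\notin\wp(R)$ such that $\lambda^*h\in\wp(\mathcal O(Z'))$.
\end{lemma}

Let $\ca=k[x_1,\dots,x_m]$, where $m\le3$. The base point of $\A^m=\Spec\ca$ is the origin. A monomial is \emph{primitive} if it is not a $p$-th power, and a polynomial is \emph{reduced} if all its monomials are primitive.

Every $h\in\ca$ with $h(0)=0$ is congruent modulo $\wp(\ca)$ to a unique reduced polynomial $\red(h)$. A character $h$ of a pointed matrix kills the Frobenius element at the origin, so that $h(0)\in\wp(k)$. Thus, it also has a unique reduced representative.

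\subsection{Computational conventions}
All algorithms are deterministic, and polynomials are given in dense form. \emph{Polynomial time} means a number of bit operations bounded by a polynomial in $p$, the size of the input, and any other parameter that is mentioned. Within this time we may construct extensions of finite fields \cite{Sho}, and factorize polynomials in one or two variables over them \cite{AKL}.

\section{Frobenius elements attached to Laurent series}\label{secTests}

\subsection{Matrices of Laurent series}
Let $\LL=k((\tau))$, and let $\ct\colon\LL\to k$ be the constant term.

A \emph{weight} is a sequence $\delta=(\delta_1,\dots,\delta_j)$ of positive integers such that $\delta_a+\delta_b\le\delta_{a+b}$ whenever $a+b\le j$. A unitriangular matrix over $\ca$ (resp. $\LL$) is \emph{$\delta$-bounded} if its entries of level $i$ have degree (resp. pole order) at most $\delta_i$, for all $i\le j$.

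The second item of the next lemma is an effective form of the local-to-global extension of Harbater and Katz-Gabber \cite{Katz}. Valuations on rings of triangular matrices are also used, to compute ramification breaks, in \cite{Imai}.

\begin{lemma}\label{gauge}
Let $A,A'\in(U/U_{j+1})(\LL)$, with $A$ $\delta$-bounded, and take $e>\delta_j$.
\begin{enumerate}
\item If the entries of level $i$ of $A'-A$ have order at least $e-\delta_i$ for all $i\le j$, then $A'\sim A$.
\item In time polynomial in $\delta_j$, we can compute $A^-\sim A$ with entries in $k[\tau^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\delta$-bounded matrices form a group $1+\mathfrak u$, where $\mathfrak u$ is a nilpotent $k[[\tau]]$-algebra. The subgroup $\mathcal V=1+\tau^e\mathfrak u$ is normal. It is stable under $\sg$, because all $e-\delta_i$ are positive. The hypothesis of (1) says that $A'\in A\mathcal V$.

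Let $\Theta$ be a matrix concentrated in level $i$, with entries in $\tau k[[\tau]]$, and let $C=1+\sum_{r\ge0}\sg^r(\Theta)$. The transformation $B\mapsto\sg(C)BC^{-1}$ preserves the levels below $i$, and subtracts $\Theta$ from level $i$.

To prove (1), we apply it to $A'$ for $i=1,\dots,j$, taking as $\Theta$ the level $i$ of the current difference $A'-A$. Then $C\in\mathcal V$, so that $A'$ stays in $A\mathcal V$, and at the end $A'=A$.

To prove (2), we apply it to $A$, taking as $\Theta$ the terms of positive order in level $i$. The matrix remains $\delta$-bounded. By (1), we may truncate it modulo $\tau^{\delta_j+1}$ at each step, so that $C$ is only needed modulo $\tau^{2\delta_j+1}$.
\end{proof}

\subsection{Tests}
Since $k[\tau^{-1}]\cap\wp(\LL)=\wp(k[\tau^{-1}])$, the absolute Galois group of $\LL$ maps onto the maximal pro-$p$ quotient of $\pi_1(\Spec k[\tau^{-1}])$. Fix an element $\phi$ of the former group mapping to the Frobenius element at $\tau^{-1}=0$. Then,
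$$\chi_h(\phi)=\Tr(\ct(h)),\qquad\forall\,h\in\LL,$$
because $\tau k[[\tau]]\subset\wp(\LL)$.

\begin{definition}
A \emph{test} is a $k$-algebra homomorphism $\om\colon\ca\to\LL$. It sends $\phi$ to an element $\phi_\om\in\pi_1(\A^m)$, well defined up to conjugation.

A matrix $B\in U(\ca)$ \emph{passes $\om$ up to level $j$} if $\rho_B(\phi_\om)\in U_{j+1}$. It \emph{passes} $\om$ if $\rho_B(\phi_\om)=1$.
\end{definition}

A test determines an $\F_p$-linear form on $\ca/\wp(\ca)$:
$$\pair{\om}{h}:=\chi_h(\phi_\om)=\Tr(\ct(\om(h))).$$
By the definition of a character,
\begin{equation}\label{inherit}
B\mbox{ passes }\om\ \Longrightarrow\ \pair\om h=0\ \mbox{ for all characters $h$ of $B$}.
\end{equation}

If $B$ passes $\om$ up to level $j-1$, the entries of level $j$ of $\rho_B(\phi_\om)$ are invariant under conjugation. They form a vector $\epsilon_j(\om,B)\in\F_p^{n-j}$.

\begin{lemma}\label{error}
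Suppose that $B$ passes $\om$ up to level $j-1$.
\begin{enumerate}
\item If $H$ is a matrix over $\ca$ concentrated in level $j$, then $B+H$ passes $\om$ up to level $j-1$, and $\epsilon_j(\om,B+H)=\epsilon_j(\om,B)+\pair\om H$.
\item If all $\om(x_i)$ are Laurent polynomials, then $\epsilon_j(\om,B)$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $U/U_{j+1}$. There, $B+H=B(1+H)$ and $1+H$ is central. Hence $\rho_{B+H}=\rho_B\,\rho_{1+H}$ up to conjugation, and this proves (1).

For (2), apply Lemma \ref{gauge} to $\om(B)$, with $\delta_i=iw$ for a bound $w\ge1$ on its pole orders. Let $C$ be the constant term of $\om(B)^-$. By (\ref{frob}), $\Nm(C)$ is conjugate over $\overline k$ to the central element $\rho_B(\phi_\om)$; thus, they coincide.
\end{proof}

\subsection{Tests attached to monomials}
We order monomials by their degree, and then lexicographically by the exponents of $x_m,\dots,x_1$. For an integer $N>1$, put
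$$\nu_N(x_1^{e_1}\cdots x_m^{e_m})=\sum\nolimits_ie_i\,(N^m+N^{i-1}).$$
By looking at expansions in base $N$, we see that
\begin{equation}\label{increasing}
\nu_N\mbox{ is strictly increasing on the monomials of degree less than }N.
\end{equation}

Fix an integer $D\ge1$. We take $D=1$ everywhere except in Theorem \ref{line}.

Let $\mu=x_1^{e_1}\cdots x_m^{e_m}$ be a primitive monomial of degree $d$, and let $l$ be the first index with $p\nmid e_l$. Put $N=dD+1$ and $\nu=\nu_N$. For $\xi\in k$, we define a test $\om_{\mu,\xi}$ by
$$
\om_{\mu,\xi}(x_i)=\begin{cases}
0,&\mbox{ if }e_i=0,\\
\tau^{-\nu(x_i)},&\mbox{ if }e_i>0,\ i\ne l,\\
\tau^{-\nu(x_l)}\left(1+e_l^{-1}\xi\,\tau^{\nu(\mu)}\right),&\mbox{ if }i=l.
\end{cases}
$$

\begin{lemma}\label{monomial}
Let $\om=\om_{\mu,\xi}$, and take $\zeta\in k$.
\begin{enumerate}
\item $\pair\om{\zeta\mu}=\Tr(\zeta\xi)$, and $\pair\om{\zeta\mu'}=0$ for all monomials $1<\mu'<\mu$.
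\item If $\mu$ is not a power of $x_1$, then $\pair\om{\zeta x_1^a}=0$ for $1\le a\le D$.
\item If $B\in U(\ca)$ is pointed and $(\delta_1,\dots,\delta_j)$-bounded, and $d>\delta_j$, then $B$ passes $\om$ up to level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any monomial $\mu'$, the exponents of $\tau$ in $\om(\mu')$ are of the form
$$\nu(\mu^r)-\nu(\mu'),\qquad 0\le r\le\deg(\mu').$$
For $\mu'=\mu$, the constant term comes from $r=1$ and equals $\xi$. For $1<\mu'<\mu$ there is no constant term, because $0<\nu(\mu')<\nu(\mu)$. In the situation of (2), the monomials $\mu^r$ and $x_1^a$ are different and have degree at most $dD<N$. By (\ref{increasing}), there is no constant term either.

Let us prove (3). Put $\om_0=\om_{\mu,0}$ and $\delta'_i=\nu(x_m)\,\delta_i$. The matrix $\om_0(B)$ is $\delta'$-bounded, and the entries of level $i$ of $\om(B)-\om_0(B)$ have order at least $\nu(\mu)-\delta'_i$. Since $\delta_j<d<N$,
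$$\delta'_j=\delta_j\,(N^m+N^{m-1})<(\delta_j+1)N^m\le\nu(\mu).$$
By Lemma \ref{gauge}, $\om(B)\sim\om_0(B)$ in $U/U_{j+1}$. Now, $\om_0(B)$ has entries in $k[\tau^{-1}]$ and constant term $B(0)=1$. Hence $\phi$ acts trivially on its torsor.
\end{proof}

\begin{corollary}\label{chardeg}
If $B\in U(\ca)$ is pointed and $(\delta_1,\dots,\delta_{n-1})$-bounded, then all reduced characters of $B$ have degree at most $\delta_{n-1}$.
\end{corollary}

\begin{proof}
Let $\zeta\mu$ be the leading term of a non-zero reduced character. If $\deg(\mu)>\delta_{n-1}$, then $B$ passes all tests $\om_{\mu,\xi}$. By (\ref{inherit}), $\Tr(\zeta\xi)=0$ for all $\xi\in k$, which is absurd.
\end{proof}

\section{Extension of covers to affine space}\label{secExtension}

Let $Z\subset\A^m$ be a connected closed subscheme containing the origin, with ideal $I\subset\ca$. We assume that a basis of the polynomials in $I$ of degree at most $d$ can be computed in time polynomial in $d$. For the ideals that we use, this is plain linear algebra.

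\subsection{Systems of tests}
Consider the $\F_p$-vector space $V=\red(I)$. It consists of the reduced polynomials whose restriction to $Z$ belongs to $\wp(\ca/I)$.

\begin{definition}
An integer $c\ge0$ is a \emph{margin} for $Z$ if for every $h\in I+\wp(\ca)$ of degree at most $d$ there exists $r\in\ca$ such that
$$h-\wp(r)\in I,\qquad p\deg(r)\le d+c.$$
\end{definition}

In this case, every $v\in V$ of degree at most $d$ is the reduction of an element of $I$ of degree at most $d+c$. Hence, the space $V(d)$ of all such $v$, together with these preimages, can be computed by linear algebra over $\F_p$.

For a primitive monomial $\mu$, let $V_{<\mu}\subset V_{\le\mu}$ be the subspaces of the elements of $V$ all whose monomials are $<\mu$ or $\le\mu$, respectively.

\begin{definition}
A \emph{system of tests} for $Z$ is a family of finite sets of tests $\Omega_\mu$, indexed by the primitive monomials, such that:
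\begin{enumerate}
\item[(a)] The forms $\pair\om{\cdot}$, for $\om\in\Omega_\mu$, vanish on $V_{<\mu}$ and are a basis of the dual of $V_{\le\mu}/V_{<\mu}$.
\item[(b)] If $\deg(\mu)>1$, all tests in $\Omega_\mu$ are of the form $\om_{\mu,\xi}$.
\end{enumerate}
\end{definition}

The coefficient of $\mu$ embeds $V_{\le\mu}/V_{<\mu}$ into $k$. By Lemma \ref{monomial}(1), we obtain a system of tests by selecting among the $\om_{\mu,\xi}$, with $\xi$ in an $\F_p$-basis of $k$. Each $\Omega_\mu$ is then found in time polynomial in $c$, $D$ and $\deg(\mu)$. We only use these systems, with at most one test replaced by another explicit one.

\subsection{The extension theorem}

\begin{theorem}\label{extension}
Let $c$ be a margin and $(\Omega_\mu)$ a system of tests for $Z$. Let $A\in U(\ca)$ be pointed, with entries of degree at most $w$, where $w\ge1$. Put
$$\delta_i=i(w+2c)-c,\qquad 1\le i<n.$$
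In time polynomial in $c$ and $D$, we can compute a $\delta$-bounded matrix $B\in U(\ca)$ such that $B\equiv A\pmod I$ and $B$ passes all tests of the system. It satisfies
$$\Mon(B)=\Mon(A_{\vert Z}).$$
\end{theorem}

\begin{proof}
We start with $B=A$ and correct one level at a time. Before the $j$-th step, we assume that:
\begin{itemize}
\item $B\equiv A\pmod I$, and $B$ coincides with $A$ in all levels $i\ge j$;
\item the entries of level $i<j$ of $B$ have degree at most $\delta_i$;
\item $B$ passes all tests of the system up to level $j-1$.
\end{itemize}

Put $d=\delta_j-c\ge w$. Since $\delta_a+\delta_b=\delta_{a+b}-c$, the sequence $(\delta_1,\dots,\delta_{j-1},d)$ is a weight, and it bounds $B$. By Lemma \ref{monomial}(3),
\begin{equation}\label{automatic}
\epsilon_j(\om,B)=0,\qquad\forall\,\om\in\Omega_\mu,\quad\deg(\mu)>d.
\end{equation}

By (a), the remaining tests give a basis of the dual of $V(d)$. Hence, we can compute a matrix $H$ concentrated in level $j$, whose entries lie in $I$, have degree at most $\delta_j$ and have their reductions in $V(d)$, such that
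$$\pair\om H=-\epsilon_j(\om,B),\qquad\forall\,\om\in\Omega_\mu,\quad\deg(\mu)\le d.$$
The tests in (\ref{automatic}) vanish on $V(d)$. Thus, Lemma \ref{error} shows that $B+H$ passes all tests up to level $j$. This completes the step.

Each step evaluates $O(fd^3)$ tests and solves linear systems of polynomial size. After $n-1$ steps, $B$ passes all tests.

Suppose that $\Mon(B)\ne\Mon(A_{\vert Z})$. By Lemma \ref{frattini}, $B$ has a non-zero character $h\in V$. Let $\mu$ be its leading monomial. By (a), some $\om\in\Omega_\mu$ has $\pair\om h\ne0$, in contradiction with (\ref{inherit}).
\end{proof}

A Kronecker substitution brings us back to dimension one.

\begin{proposition}\label{kronecker}
Let $B\in U(\ca)$ be pointed and $\delta$-bounded. Put $d=\delta_{n-1}$, $N=d^2+1$, and define $\lambda\colon\A^1\to\A^m$ by $x_i=t^{\nu_N(x_i)}$. Then $\Mon(\lambda^*B)=\Mon(B)$.
\end{proposition}

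\begin{proof}
Let $\mu,\mu'$ be primitive monomials of degree at most $d$, with $\nu_N(\mu)=p^r\nu_N(\mu')$ and $r\ge0$. From $\nu_N(\mu)<(d+1)N^m$ and $\nu_N(\mu')\ge N^m$ we get $p^r\le d$. By (\ref{increasing}), $\mu=(\mu')^{p^r}$, so that $r=0$ and $\mu=\mu'$.

Therefore, $\red(\lambda^*h)\ne0$ for all non-zero reduced $h$ of degree at most $d$. We conclude by Corollary \ref{chardeg} and Lemma \ref{frattini}.
\end{proof}

\section{Monodromy groups over the affine line}\label{secLine}

\subsection{Generators}
The matrix $Y$ in (\ref{frob}) is in general unknown, because we cannot tell which solutions lie on $T^0_A$. For abelian covers it may be dispensed with.

\begin{lemma}\label{abelian}
Let $B\in U(k[y])$ have reduced entries above the diagonal. If $\Mon(B)$ is abelian, then $\rho_B$ maps the Frobenius element at $\eta\in k$ to $\Nm(B(\eta))$.
\end{lemma}

\begin{proof}
The matrices $g-1$, for $g\in\Mon(B)$, span a commutative nilpotent $\F_p$-algebra $J$. It defines a commutative connected algebraic subgroup $U_J\subset U$, with $U_J(R)=1+J\otimes R$.

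Since $\rho_B$ takes values in $U_J(\F_p)$, we have $\rho_B=\rho_{B'}$ for some $B'\in U_J(k[y])$. We may take $B'$ pointed, after moving the marked point of its torsor to $1$ by a constant transformation. Further transformations by matrices of $U_J(k[y])$ with constant term $1$, applied along the filtration by the powers of $J$, make the entries of $B'-1$ reduced.

The pointed $U(\F_p)$-torsors $T_B$ and $T_{B'}$ are isomorphic, so that $B'=\sg(C)BC^{-1}$ with $C\in U(k[y])$ and $C(0)=1$. Suppose that $C-1$ has a non-zero entry $r$, and take it of minimal level. Then $\wp(r)$ is an entry of $B'-B$; thus, it is reduced, and must vanish. Hence $r=r(0)=0$, a contradiction.

Therefore $B=B'$. It follows that $T^0_B\subset\A^1\times U_J$, and the matrices in (\ref{frob}) commute.
\end{proof}

\begin{theorem}\label{line}
For a pointed $A\in U(k[x])$, generators of $\Mon(A)$ can be computed in polynomial time.
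\end{theorem}

\begin{proof}
Let $G=\Mon(A)$, let $w\ge1$ bound the degrees of the entries of $A$, and put $D=nw$. We work in the plane with coordinates $x=x_1$, $y=x_2$, and take $I=(y)$. Then $0$ is a margin, and $V\subset I$ is spanned over $k$ by the primitive monomials divisible by $y$.

Fix an $\F_p$-basis $\Xi$ of $k$ and an element $\eta\in\Xi$. The tests $\om_{\mu,\xi'}$, with $y\mid\mu$ and $\xi'\in\Xi$, form a system. For each pair
$$(a,\xi),\qquad 1\le a\le D,\quad p\nmid a,\quad\xi\in\Xi,$$
we modify this system by replacing $\om_{y,\eta}$ with the test
$$\om^*\colon\quad x\longmapsto\om_{x^a,\xi}(x),\qquad y\longmapsto\eta.$$
The result is still a system of tests, because $V_{<y}=0$ and $\pair{\om^*}{\zeta y}=\Tr(\zeta\eta)$.

Theorem \ref{extension} provides a matrix $B=B_{a,\xi}$ passing these tests, with $B(x,0)=A$ and $\Mon(B)=G$. Since $V\subset I$, we may take all corrections $H$ with reduced entries. Then $B(0,y)$ has reduced entries above the diagonal.

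The tests $\om_{y^b,\xi'}$ send $x$ to $0$, so that $B(0,y)$ passes them for all $(b,\xi')\ne(1,\eta)$. By (\ref{inherit}) and Lemma \ref{monomial}(1), the reduced characters of $B(0,y)$ lie in the $\F_p$-line
$$\{\zeta y\mid\Tr(\zeta\xi')=0\ \mbox{ for all }\xi'\in\Xi\setminus\{\eta\}\}.$$
Hence the $p$-group $\Mon(B(0,y))$ is cyclic. The non-zero elements of this line do not vanish on the Frobenius element at $y=\eta$. By Lemma \ref{abelian}, the group is generated by
$$g_{a,\xi}:=\Nm(B_{a,\xi}(0,\eta)).$$
By (\ref{funct}), this matrix belongs to $G$.

We claim that these matrices generate $G$. Otherwise, they are all killed by a non-trivial homomorphism $\chi\colon G\to\F_p$. Let $h_0\in k[x]$ be the reduced polynomial representing $\chi\circ\rho_A$, with leading term $\zeta_0x^a$. By Corollary \ref{chardeg}, $a\le D$. Choose $\xi\in\Xi$ with $\Tr(\zeta_0\xi)\ne0$, and let $h\in k[x,y]$ be the reduced polynomial representing $\chi\circ\rho_{B_{a,\xi}}$.

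We have $h(x,0)=h_0$, and also $h(0,y)=0$, because $\chi(g_{a,\xi})=0$. Thus, all monomials of $h-h_0$ are divisible by $xy$. If $h-h_0$ had a leading term $\zeta\mu\ne0$, then (\ref{inherit}) and items (1), (2) of Lemma \ref{monomial} would give
$$0=\pair{\om_{\mu,\xi'}}{h}=\Tr(\zeta\xi'),\qquad\forall\,\xi'\in\Xi,$$
which is impossible. Hence $h=h_0$. But then $0=\pair{\om^*}{h}=\Tr(\zeta_0\xi)$, against the choice of $\xi$.
\end{proof}

\subsection{Continuations}

\begin{proposition}\label{path}
For a pointed $A\in U(k[x])$, a continuation of $A$ to $x=1$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the local system of the column vectors $v$ satisfying $\sg(v)=Av$. Let $p^r$ be the least power of $p$ with $p^r\ge n$. It kills $U(\F_p)$. Hence, after extending $k$ by degree $p^r$, the fibers $\mathcal S_a$ are contained in $k^n$ for all $a\in\F_p$.

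We push $\mathcal S$ forward by the \'etale map $s=x^p-x$. For $0\le i<p$,
$$\sg(x^iv_l)=(x+s)^i\Big(v_l+\sum\nolimits_{l'>l}A_{ll'}(x)\,v_{l'}\Big).$$
Order the products $x^iv_l$ by increasing $l$, and then by decreasing $i$. After reduction modulo $x^p-x-s$, these relations form a system $\sg(v')=A'v'$, with $A'$ unitriangular of size $pn$ over $k[s]$. Its local system is the direct image of $\mathcal S$. The fiber at $s=0$ is identified with $\bigoplus_{a\in\F_p}\mathcal S_a$ through the Vandermonde map
$$(v^{(a)})_a\longmapsto\Big(\sum\nolimits_aa^iv_l^{(a)}\Big)_{l,i}.$$

In particular, we can find a unitriangular $Y_0$ over $k$ with $\sg(Y_0)=A'(0)Y_0$. Theorem \ref{line}, applied to the pointed matrix $\sg(Y_0)^{-1}A'Y_0$, yields generators for the monodromy action on $\bigoplus_a\mathcal S_a$.

Each element of this group maps every $\mathcal S_a$ to $\mathcal S_{a+b}$, for some $b\in\F_p$, by transport along an \'etale path of the $x$-line. As this line is connected, some generator has $b\ne0$, and a power of it maps $\mathcal S_0=\F_p^n$ to $\mathcal S_1$. The images of the standard basis are the columns of a continuation.
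\end{proof}

\begin{corollary}\label{curve}
Let $Z\subset\A^m$ be as in section \ref{secExtension}, with margin $c$, and let $A\in U(\ca)$ be pointed. In time polynomial in $c$, we can compute generators of $\Mon(A_{\vert Z})$, and a continuation of $A_{\vert Z}$ to any given $z\in Z(k)$.
\end{corollary}

\begin{proof}
Take $B$ as in Theorem \ref{extension}. Proposition \ref{kronecker} and Theorem \ref{line} give generators of $\Mon(B)=\Mon(A_{\vert Z})$. Proposition \ref{path}, applied to the pull-back of $B$ by $x\mapsto xz$, gives a point of $T^0_B$ above $z$. By (\ref{funct}), it lies on $T^0_{A_{\vert Z}}$.
\end{proof}

\section{Galois groups over global function fields}\label{secDirect}

Let $k_0$ be a finite field, and let $K=k_0(t,\theta)$ be a separable extension of $k_0(t)$, given by the minimal polynomial of an element $\theta$ integral over $k_0[t]$. Let $F\in K[X]$ be separable of degree $n$. After rescaling $X$, we may assume that $F$ is monic with coefficients in $k_0[t,\theta]$. We denote
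\begin{itemize}
\item $K_F=K(\alpha_1,\dots,\alpha_n)$ \ splitting field of $F$.
\item $G=\Gal(K_F/K)$, \ $P=O_p(G)$, \ $i(G)=(G\colon P)$.
\end{itemize}
In this section, polynomial bounds are also allowed to depend on $i(G)$.

Separable polynomials over finite separable extensions of $k_0(t)$ can be factorized in polynomial time, by \cite{AKL} and the norm method of \cite{Tra}. Hence, we can compute automorphism groups and fixed fields. We can also compute a maximal chain of subfields of a given separable extension by the algorithm of \cite{LM}, which only uses factorization and linear algebra.

To control sizes, define the \emph{height} of an element integral over $k_0[t]$ as the largest pole order at infinity of its conjugates, normalized so that $t$ has height $1$. An element of degree $e$ and height $b$ has a minimal polynomial of degree at most $eb$ in $t$. A separable extension of degree $e$ generated by elements of height at most $b$ has a primitive element of height $b+O(\log e)$, which is a $k_0[t]$-linear combination of them.

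\subsection{The field fixed by $O_p(G)$}
For a finite group $S$, let $O^p(S)$ be the subgroup generated by the elements of order prime to $p$. It does not change if we replace $S$ with a subnormal subgroup of $p$-power index.

\begin{lemma}\label{fixed}
The field $K_F^P$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We keep a Galois extension $M/K$ contained in $K_F^P$, starting with $M=K$. Let $H=\Gal(K_F/M)\supset P$.

For each irreducible factor of $F$ over $M$, with root $\alpha$, we compute a maximal chain $M=L_0\subset\cdots\subset L_r=M(\alpha)$. If all steps of all chains are cyclic of degree $p$, then $O^p(H)$ fixes all roots. Thus, $H$ is a normal $p$-subgroup of $G$, and we are done.

Otherwise, let $L_{i+1}/L_i$ be the first step of some chain which is not of this kind, and let $E/L_i$ be its normal closure. The group $\Gamma=\Gal(E/L_i)$ is primitive of degree at most $n$, and it is not a $p$-group. The image of $P\cap\Gal(K_F/L_i)$ is a normal $p$-subgroup of $\Gamma$, of index at most $i(G)$. It has order at most $n$: if it is non-trivial, its center is a transitive abelian group, hence regular and self-centralizing. Therefore $[E\colon M]\le n^2i(G)$, and we can construct $E$.

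The group $S=\Gal(K_F/E)$ is subnormal in $H$, hence in $SP$, so that $O^p(S)=O^p(SP)$. Thus,
\begin{equation}\label{invariant}
P\mbox{ normalizes }O^p(S),\qquad (H\colon S)\mbox{ is not a power of }p.
\end{equation}
As long as $\Aut(E/M)=N_H(S)/S$ has a non-trivial normal $p$-subgroup, we replace $E$ with the fixed field of this subgroup. This does not change $O^p(S)$, and preserves (\ref{invariant}).

When the process stops, $P\subset S$. Indeed, $SP/O^p(S)$ is a $p$-group. If $S\ne SP$, the normalizer of $S$ in $SP$ would be larger than $S$, and $N_P(S)S/S$ would be a non-trivial normal $p$-subgroup of $N_H(S)/S$.

Hence $M\subsetneq E\subset K_F^P$. We replace $M$ with the normal closure of $E/K$ and start again. There are at most $1+\log_2i(G)$ rounds.

It remains to bound the heights. In every round, the fields $L_i$ and the initial $E$ are generated over $M$ by elementary symmetric functions of sets of roots of $F$. Let $\beta$ be a linear combination of these, as above, with $E=M(\beta)$. Every field between $M$ and $E$ is generated over $M$ by elementary symmetric functions of at most $n^2i(G)$ conjugates of $\beta$. Thus, all fields that occur are generated over $k_0(t)$ by elements whose heights have a polynomial bound, independent of the round.
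\end{proof}

\subsection{A margin for integral curves}

\begin{lemma}\label{margin}
Let $Z\subset\A^3$ be a geometrically integral curve of degree $e$ through the origin. Then $p(e^2+1)$ is a margin for $Z$.
\end{lemma}

\begin{proof}
Let $\overline Z\subset\mathbb P^3$ be the closure of $Z$. Its arithmetic genus is at most $e^2$. By \cite{GLP}, the restriction $H^0(\mathbb P^3,\mathcal O(b))\to H^0(\overline Z,\mathcal O(b))$ is onto for all $b\ge e$; for plane curves, it is onto for all $b$.

Take $h\in\ca$ of degree at most $d$, with $h_{\vert Z}=r^p-r$ and $r\in\ca/I$. Let $s$ be a local equation of the plane at infinity at a point of $\overline Z\setminus Z$, with local ring $\mathcal O$. Since $s^dh\in\mathcal O$, the function $s^{\lceil d/p\rceil}r$ is integral over $\mathcal O$. The colength of $\mathcal O$ in its normalization is at most $e^2$. Hence $s^br\in\mathcal O$, for $b=\lceil d/p\rceil+e^2$.

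Therefore, $r$ defines a global section of $\mathcal O_{\overline Z}(b)$, and it is the restriction of a polynomial of degree at most $b$.
\end{proof}

\subsection{Computation of the Galois group}

\begin{theorem}\label{direct}
There is a deterministic algorithm which, given $K$ and $F$, computes permutations generating $G\subset S_n$, for some ordering of the roots. Its running time is polynomial in $p$, the size of the input, and $(G\colon O_p(G))$.
\end{theorem}

\begin{proof}
We compute $M=K_F^P$ by Lemma \ref{fixed}.\medskip

\noindent{\it A unitriangular basis.}
Each field factor of $M[X]/(F)$ is the top of a computable tower $M=L_0\subset\cdots\subset L_r$ of cyclic extensions of degree $p$. Let $\gamma$ generate $\Gal(L_i/L_{i-1})$. Among the powers of exponent less than $p$ of a generator of this extension, there is an element $\beta$ with non-zero trace. Then
$$z_i=-\Big(\sum\nolimits_{a\in\F_p}a\,\gamma^a(\beta)\Big)\Big/\Big(\sum\nolimits_{a\in\F_p}\gamma^a(\beta)\Big)$$
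satisfies $\gamma(z_i)=z_i+1$, so that $L_i=L_{i-1}(z_i)$ and $z_i^p-z_i\in L_{i-1}$.

List the products $z_r^{e_r}\cdots z_1^{e_1}$, with $0\le e_i<p$, in decreasing lexicographical order. The $p$-th power of each one is equal to itself plus an $M$-linear combination of the later ones. Joining these lists, we obtain a basis $b=(b_1,\dots,b_n)^{\mathrm t}$ of $M[X]/(F)$ such that
$$\sg(b)=Ab,\qquad A\in U(M).$$
These products are quotients of integral elements of polynomial height. Hence, $b$ and $A$ are computed in polynomial time.\medskip

\noindent{\it An affine curve.}
Write $M=k_0(t,z)$, with $z$ integral over $k_0[t]$. Choose $\Delta\in k_0[t]$, of polynomial degree, such that the ring $k_0[t,\Delta^{-1},z]$ contains $\theta$, the inverses of the discriminants of $z$ and $F$, and the entries of $A$ and of the two transition matrices between $b$ and $1,X,\dots,X^{n-1}$.

Choose a prime of $k_0[t]$ of least degree not dividing $\Delta$, and a place of $M$ above it. Let $k$ be the extension of its residue field whose degree is the least power of $p$ not less than $n$. Since $P$ is a $p$-group, the reduction of $F$ at this place has $n$ different roots $a_1,\dots,a_n\in k$.

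We replace $M$ with the constant extension $Mk$, which is still Galois over $K$. The ring $R=k[t,\Delta^{-1},z]$ is the integral closure of $k_0[t,\Delta^{-1}]$ in $M$; thus, it is stable under $\Gal(M/K)$. The curve $Z=\Spec R\subset\A^3$ is smooth and connected, and it has a point $o\in Z(k)$ at which $F$ has the roots $a_1,\dots,a_n$. Hence, it is geometrically integral. Its degree is polynomially bounded, by B\'ezout's theorem. We translate $o$ to the origin. By Lemma \ref{margin}, $Z$ has a polynomially bounded margin.\medskip

\noindent{\it The Galois group over $M$.}
Let $M'=MK_F$ and $R'=R[\alpha_1,\dots,\alpha_n]$. The ring $R'$ is the integral closure of $R$ in $M'$, and it is \'etale over $R$. We regard points as ring homomorphisms. Fix $\iota\colon R'\to k$ extending $o$, and number the roots so that $\iota(\alpha_j)=a_j$.

The matrix $W=(b_i(\alpha_j))\in\operatorname{GL}_n(R')$ satisfies $\sg(W)=AW$, and we can compute $W_0=\iota(W)$. The columns of $W_0$ span the solutions of $\sg(v)=A(o)v$ over $\F_p$. Hence, there exists $Y_0\in U(k)$ with $\sg(Y_0)=A(o)Y_0$. After replacing $b$ with $Y_0^{-1}b$, we have $A(o)=1$ and $W_0\in\operatorname{GL}_n(\F_p)$.

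Put $Y=WW_0^{-1}$, so that $\sg(Y)=AY$ and $\iota(Y)=1$. The scheme of invertible solutions of this equation is finite \'etale over $Z$, and $T^0_A$ is one of its components. As $\Spec R'$ is connected, $Y$ maps it to $T^0_A$. This map is an isomorphism, because each $\alpha_j$ is a known $R$-linear combination of the entries of $W$.

Therefore, $\Gal(M'/M)$ permutes the columns of $W$, and the roots $\alpha_j$, through the matrices $W_0^{-1}gW_0$, with $g\in\Mon(A)$. Corollary \ref{curve}, applied to a lift of $A$ to $U(\ca)$, provides generators of this group.\medskip

\noindent{\it Lifting the automorphisms of $M/K$.}
Take $\gamma\in\Gal(M/K)$. It acts on $k$ as some power $\sg^e$, and $o'=\sg^{-e}\circ o\circ\gamma$ is a point of $Z(k)$. By Corollary \ref{curve}, we can compute a continuation $Y'$ of $A$ to $o'$. It corresponds to a homomorphism $\iota'\colon R'\to\overline k$ extending $o'$, with $\iota'(W)=Y'W_0$. From this we obtain the values $\iota'(\alpha_j)$.

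Now, $\sg^e\circ\iota'$ extends $o\circ\gamma$, and $\Gal(M'/M)$ acts transitively on such extensions. Hence $\sg^e\circ\iota'=\iota\circ\gamma'$, for some $\gamma'\in\Gal(M'/K)$ lifting $\gamma$. The permutation induced by $\gamma'$ is determined by
$$\gamma'(\alpha_j)=\alpha_l\ \Longleftrightarrow\ \sg^e(\iota'(\alpha_j))=a_l.$$

These $[M\colon K]$ permutations, together with $\Gal(M'/M)$, generate the image of $\Gal(M'/K)$ in $S_n$, which is $G$.
\end{proof}

A non-trivial $p$-subgroup of $S_n$ has $p\le n$. Thus, for $p$-groups the dependence on $p$ disappears.

\begin{corollary}
Given a separable polynomial over a global function field of characteristic $p$ whose Galois group is a $p$-group, generators of this group can be computed in deterministic time polynomial in the size of the input.
\end{corollary}

\section{Polynomials with a prescribed Galois group}\label{secInverse}

\subsection{Cyclic covers}
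Let $E(T)=1+T+\cdots\in\F_p[[T]]$ be the reduction of the Artin-Hasse series $\exp\big(\sum_{r\ge0}T^{p^r}/p^r\big)$. For $g\in U(\F_p)$, inversion of the series $E-1$ yields a strictly upper triangular matrix $\Lambda$ with $E(\Lambda)=g$. Put
$$A_g=E(y\Lambda)\in U(\F_p[y]).$$

\begin{lemma}\label{cyclic}
The matrix $A_g$ is pointed, and $\Mon(A_g)$ is generated by $g$.
\end{lemma}

\begin{proof}
Let $\mathbb W$ be the group of Witt vectors of length $n$. The Artin-Hasse map
$$\mathbb W\longrightarrow U,\qquad(a_0,a_1,\dots)\longmapsto\prod\nolimits_rE(a_r\Lambda^{p^r}),$$
is a homomorphism of algebraic groups over $\F_p$ \cite[V.16]{Ser}. It sends the generator $1$ of $\mathbb W(\F_p)=\mathbb Z/p^n\mathbb Z$ to $g$. The pointed torsor $T_{A_g}$ is induced by the $\mathbb W(\F_p)$-torsor $\sg(a)-a=(y,0,\dots,0)$, on which the Frobenius element at $y=1$ acts as addition of $1$.
\end{proof}

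\subsection{Construction of the polynomial}

\begin{theorem}\label{inverse}
Let $G\subset S_n$ be a $p$-group given by $d$ generators. In deterministic time polynomial in $p$, $n$ and $d$, we can compute a monic separable $F\in\F_p[t][X]$ of degree $n$, whose Galois group over $\F_p(t)$ is the permutation group $G$.

The splitting field of $F$ is regular over $\F_p$ and unramified outside $t=\infty$.
\end{theorem}

\begin{proof}
Let $\Pi_1,\dots,\Pi_d$ be the permutation matrices of the generators. By computing common fixed vectors in successive quotients of $\F_p^n$, we find $W_0\in\operatorname{GL}_n(\F_p)$ such that all $g_i=W_0\Pi_iW_0^{-1}$ are unitriangular. Let $G'\subset U(\F_p)$ be the group that they generate.

Take different monic irreducible polynomials $\varphi_1,\dots,\varphi_d\in\F_p[x]$ of least possible degrees, and let $\varphi$ be their product. Let $Z\subset\A^2$ be defined by $I=(y\,\varphi(x))$. It is the union of the $x$-axis and the disjoint vertical lines $Z_i=\{\varphi_i=0\}$. The Chinese remainder theorem gives $A\in U(\F_p[x,y])$ such that
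$$A\equiv1\pmod y,\qquad A\equiv A_{g_i}\pmod{\varphi_i},\quad1\le i\le d.$$

Let us check that $\Mon(A_{\vert Z})=G'$. Over the $x$-axis, $T_A$ contains the constant $G'$-torsor. Over $Z_i$, it contains the base change of the $G'$-torsor $T^0_{A_{g_i}}G'$, by Lemma \ref{cyclic}. These torsors agree at the intersection points, so that they glue to a $G'$-torsor over $Z$. Hence $\Mon(A_{\vert Z})\subset G'$. Conversely, the base change of $T^0_{A_{g_i}}$ to $Z_i$ is connected, and it meets the sections $Y=1$ and $Y=g_i$ over the $x$-axis. Hence $g_i\in\Mon(A_{\vert Z})$.

Next, $p\deg(\varphi)$ is a margin for $Z$. Indeed, suppose that $h\equiv\wp(r)\pmod I$ and $\deg(h)\le e$. We may assume that $r=r_0(x)+y\,r_1(x,y)$, with $\deg_x(r_1)<\deg(\varphi)$. Reduction modulo $y$ shows that $p\deg(r_0)\le e$, and reduction modulo the $\varphi_i$ shows that $p\deg_y(r)\le e$. Thus $p\deg(r)\le e+p\deg(\varphi)$.

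By Theorem \ref{extension} and Proposition \ref{kronecker}, we can compute a pointed $B\in U(\F_p[t])$ with $\Mon(B)=G'$. Let $w$ bound the degrees of its entries. The convergent product
$$Y=B^{-1}\,\sg(B)^{-1}\,\sg^2(B)^{-1}\cdots\in U(\F_p[[t]])$$
satisfies $\sg(Y)=BY$ and $Y(0)=1$. Its entries generate the function field of $T^0_B$. This is a regular Galois extension of $\F_p(t)$, unramified outside infinity, on which $G'$ acts by $Y\mapsto Yg$. Hence, $g_i$ sends $W=YW_0$ to $W\Pi_i$.

Compute the row vector $u\in\F_p[t]^n$, with entries of degree less than $n$, such that
$$(\alpha_1,\dots,\alpha_n):=uW\equiv(1,t,\dots,t^{n-1})\pmod{t^n}.$$
The series $\alpha_j$ are pairwise different and integral over $\F_p[t]$, and the Galois group permutes them faithfully, as $G$. Therefore $F=\prod_j(X-\alpha_j)$ belongs to $\F_p[t][X]$ and has the required properties.

Finally, let $b$ be the largest height of an entry of $Y$. From $\sg(Y)=BY$ we get $pb\le w+b$, so that $b\le w$. Hence, the coefficients of $F$ have degree at most $n(w+n)$, and they are obtained from $Y$ modulo $t^{n(w+n)+1}$.
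\end{proof}

\begin{corollary}
For every field $k'$ of characteristic $p$, the polynomial $F$ of Theorem \ref{inverse} has Galois group $G$ over $k'(t)$ and over $k'((1/t))$.
\end{corollary}

\begin{proof}
The first statement follows from regularity. If an inertia group at infinity were a proper subgroup of $G$, it would lie in a proper normal subgroup. This would give a non-trivial geometrically connected \'etale cover of the projective line.
\end{proof}

\noindent{\bf Remarks. }
(1) Theorem \ref{direct} does not give a polynomial time algorithm for all polynomials over function fields, because $(G\colon O_p(G))$ may be exponential. Nor does the method apply to number fields: it depends on the absence of obstructions to $p$-embedding problems in characteristic $p$.\medskip

(2) The exponents in our polynomial bounds are large, and we have made no attempt to optimize them.

\begin{thebibliography}{99}

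\bibitem{Abr} V. Abrashkin, \emph{Ramification filtration of the Galois group of a local field}, Amer. Math. Soc. Transl. Ser. 2 {\bf 166} (1995), 35--100.

\bibitem{AK} V. Arvind, P.P. Kurur, \emph{Testing nilpotence of Galois groups in polynomial time}, ACM Trans. Algorithms {\bf 8} (2012).

\bibitem{Bell} R. Bell, \emph{Local-to-global extensions to wildly ramified covers of curves}, arXiv:1710.09067.

\bibitem{Dor} C. Doris, \emph{Computing the Galois group of a polynomial over a $p$-adic field}, arXiv:2003.05834.

\bibitem{GP} C. Greve, S. Pauli, \emph{Ramification polygons, splitting fields, and Galois groups of Eisenstein polynomials}, Int. J. Number Theory {\bf 8} (2012), 1401--1424.

\bibitem{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. {\bf 72} (1983), 491--506.

\bibitem{Imai} K. Imai, \emph{Ramification groups of Galois extensions over local fields of positive characteristic with Galois group isomorphic to the group of unitriangular matrices}, arXiv:2508.21312.

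\bibitem{Ina} E. Inaba, \emph{On matrix equations for Galois extensions of fields with characteristic $p$}, Natur. Sci. Rep. Ochanomizu Univ. {\bf 12} (1961), 26--36.

\bibitem{JLY} C.U. Jensen, A. Ledet, N. Yui, \emph{Generic Polynomials}, Cambridge University Press, 2002.

\bibitem{Katz} N.M. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier {\bf 36} (1986), 69--106.

\bibitem{Lan} S. Landau, \emph{Factoring polynomials over algebraic number fields}, SIAM J. Comput. {\bf 14} (1985), 184--195.

\bibitem{LM} S. Landau, G.L. Miller, \emph{Solvability by radicals is in polynomial time}, J. Comput. System Sci. {\bf 30} (1985), 179--208.

\bibitem{AKL} A.K. Lenstra, \emph{Factoring multivariate polynomials over finite fields}, J. Comput. System Sci. {\bf 30} (1985), 235--248.

\bibitem{Len} H.W. Lenstra, \emph{Algorithms in algebraic number theory}, Bull. Amer. Math. Soc. {\bf 26} (1992), 211--244.

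\bibitem{Ser} J.-P. Serre, \emph{Algebraic Groups and Class Fields}, Springer, 1988.

\bibitem{Sho} V. Shoup, \emph{New algorithms for finding irreducible polynomials over finite fields}, Math. Comp. {\bf 54} (1990), 435--447.

\bibitem{Sut} N. Sutherland, \emph{Computing Galois groups of polynomials (especially over function fields of prime characteristic)}, J. Symbolic Comput. {\bf 71} (2015), 73--97.

\bibitem{Tra} B.M. Trager, \emph{Algebraic factoring and rational function integration}, Proceedings of SYMSAC '76, ACM, 1976, 219--226.

\bibitem{Witt} E. Witt, \emph{Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$}, J. Reine Angew. Math. {\bf 174} (1936), 237--245.

\end{thebibliography}

\end{document}
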